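\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\Dd}{\widetilde D}
\newcommand{\toN}{\xrightarrow{N}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
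\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title{BMO-type functionals, total variation,\\ and the topology of $\Gamma$-convergence
\footnote{{\it Keywords\,}: Total variation, $\Gamma$-convergence, bounded mean oscillation, fractional Sobolev space, rearrangement-invariant space, Cantor part}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti and Nguyen showed that the BMO-type functionals $\kappa_\eps$ have one $\Gamma$-limit in $L^p_{\loc}$, $p<\infty$, and another in $L^\infty_{\loc}$. We settle the question for all the topologies $W^{s,p}_{\loc}$, $s\ge0$, $1\le p\le\infty$, and for vector-valued maps. The first limit occurs when $s<1/p$, the second when $s=1/p<1$, and otherwise there is no limit. This follows from a necessary and sufficient condition which also covers BMO, all rearrangement-invariant norms, and arbitrary rates of convergence. We also find a one-parameter family of limits joining the two.
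\end{abstract}

\section{Introduction}

Descriptions of Sobolev and BV seminorms that involve no derivatives have been much studied since the work of Bourgain--Brezis--Mironescu \cite{BBM} and D\'avila \cite{Dav}. We consider one based on mean oscillation. For a nonempty open set $\Om\subset\R^n$ and $f\in L^1_{\loc}(\Om;\R^m)$, let
\[
\kappa_\eps(f,\Om):=\eps^{n-1}\sup_{\mathcal F}\sum_{Q\in\mathcal F}\osc(f,Q),
\qquad \osc(f,Q):=\fint_Q\Big|f-\fint_Q f\Big|\,dx.
\]
The supremum runs over families of disjoint $\eps$-cubes in $\Om$, meaning open cubes of side $\eps$ and of any orientation. The functional originates in \cite{BBM15,ABBF}. Following Fusco--Moscariello--Sbordone \cite{FMS16} and Ponce--Spector \cite{PoSp}, De Philippis--Fusco--Pratelli \cite{DPFP} proved for real-valued $f\in\SBV_{\loc}(\Om)$ that
\[
\lim_{\eps\to0}\kappa_\eps(f,\Om)=\tfrac14|D^af|(\Om)+\tfrac12|D^jf|(\Om).
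\]
They also showed that a Cantor part can destroy the limit.

$\Gamma$-limits behave better, but they depend on the topology. For $m=1$, put
\begin{equation}\label{eq:scalar}
\Phi_1(f):=\tfrac14|Df|(\Om),\qquad
\Phi_\infty(f):=\tfrac14|D^af|(\Om)+\tfrac14|D^cf|(\Om)+\tfrac12|D^jf|(\Om).
\end{equation}
Arroyo-Rabasa--Bonicatto--Del Nin \cite{ARBDN} identified $\Phi_1$ as the $\Gamma$-limit in $L^1_{\loc}$. Lahti--Nguyen \cite{LN}, whose theorem is our starting point, proved that the $\Gamma$-limit is $\Phi_1$ in $L^p_{\loc}$ for all $p<\infty$, and $\Phi_\infty$ in $L^\infty_{\loc}$. Later work treats anisotropic cells \cite{GS}, cubes of varying size \cite{ARBDN2}, pointwise limits for vector-valued Sobolev maps \cite{BGS}, and an abstract approach to $\Gamma$-limits by penalization \cite{DM}. We are not aware of any work that locates the transition from $\Phi_1$ to $\Phi_\infty$, or that decides whether other limits can occur.

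To include all $m\ge1$, let $Q_r:=(-r/2,r/2)^n$ and define a norm on $\R^{m\times n}$ by
\[
\psi(A):=\max_{O\in O(n)}\int_{Q_1}|AOy|\,dy.
\]
We write $\psi(Df)$ for the measure $\psi(dDf/d|Df|)\,|Df|$, and set
\[
\Phi_1(f):=\psi(Df)(\Om),\qquad \Phi_\infty(f):=\Phi_1(f)+\tfrac14|D^jf|(\Om).
\]
Both are $\infty$ if $f$ has infinite variation. For $m=1$ they reduce to \eqref{eq:scalar}.

\begin{definition}
Let $N=\{N_\eps\}_{0<\eps<1}$ be absolutely homogeneous functionals with values in $[0,\infty]$, defined on the compactly supported functions in $L^1(\R^n;\R^m)$. We write $f_\eps\toN f$ if $f_\eps\to f$ in $L^1_{\loc}(\Om;\R^m)$ and $N_\eps(\zeta(f_\eps-f))\to0$ for all $\zeta\in C_c^\infty(\Om)$. The \emph{$\Gamma_N$-limit exists at $f$} and equals $c\in[0,\infty]$ if
\begin{enumerate}
\item $\liminf_{\eps\to0}\kappa_\eps(f_\eps,\Om)\ge c$ whenever $f_\eps\toN f$;
\item $\limsup_{\eps\to0}\kappa_\eps(f_\eps,\Om)\le c$ for at least one family $f_\eps\toN f$.
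\end{enumerate}
The $\Gamma_N$-limit \emph{is $\Phi$} if this holds with $c=\Phi(f)$ for every $f\in L^1_{\loc}(\Om;\R^m)$.
\end{definition}

We first state our result for the Sobolev--Slobodeckij spaces. Here $W^{0,p}=L^p$, and $W^{s,\infty}$ is the H\"older space when $0<s<1$.

\begin{theorem}\label{thm:sobolev}
Let $s\ge0$, $1\le p\le\infty$, and $N_\eps=\|\cdot\|_{W^{s,p}(\R^n)}$.
\begin{enumerate}[(i)]
\item If $s<1/p$, the $\Gamma_N$-limit is $\Phi_1$.
\item If $s=1/p<1$, the $\Gamma_N$-limit is $\Phi_\infty$.
\item In all other cases, the $\Gamma_N$-limit fails to exist at some continuous, compactly supported $f\in\BV(\Om;\R^m)$.
\item Let $1/p<s<1$ and $d:=n-1+\frac{s-1/p}{1-1/p}$. If $f$ has finite variation and $D^cf$ vanishes on Borel sets of finite $\Ha^d$-measure, then the $\Gamma_N$-limit exists at $f$ and equals $\Phi_\infty(f)$. This is sharp: the function in (iii) can be chosen so that $Df$ vanishes on $\Ha^d$-null sets.
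\end{enumerate}
\end{theorem}

The main theorem of \cite{LN} is the case $s=0$, $m=1$. Thus $L^\infty$ is the endpoint of a whole critical line, which also contains $H^{1/2}$. What matters is the size of the norm on functions that vary at scale $\eps$, and the next definition isolates this.

\begin{definition}\label{def:gauge}
Let $\varphi_\eps\colon(0,\infty)\to(0,\infty)$ be nondecreasing, with $\varphi_\eps(t)/t$ nonincreasing. We call $N$ a \emph{gauge with profile $\varphi_\eps$} if there is $C_0$ such that for all $0<\eps<1$:
\begin{enumerate}[(G1)]
\item if $\mathcal F$ is a finite family of disjoint $\eps$-cubes of total measure $t$, then for all $h$,
\[
\frac1{\#\mathcal F}\sum_{Q\in\mathcal F}\osc(h,Q)\le C_0\frac{N_\eps(h)}{\varphi_\eps(t)};
\]
\item if $h\in C_c^\infty(\R^n;\R^m)$ and the function $|h|+\eps|\nabla h|$ is at most $1$ and has integral at most $t$, then $N_\eps(h)\le C_0\varphi_\eps(t)$.
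\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $N$ be a gauge with profile $\varphi_\eps$.
\begin{enumerate}[(I)]
\item If $\lim_{\eps\to0}\varphi_\eps(\eps)=0$, the $\Gamma_N$-limit is $\Phi_1$.
\item If $\liminf_{\eps\to0}\varphi_\eps(\eps)>0$ and
$\beta:=\lim_{L\to\infty}\limsup_{\eps\to0}\varphi_\eps(L\eps)/L=0$,
the $\Gamma_N$-limit is $\Phi_\infty$.
\item In all other cases, the $\Gamma_N$-limit fails to exist at some compactly supported $f\in\BV(\Om;\R^m)$.
\end{enumerate}
In cases (I) and (II), recovery families can be chosen with $f_\eps-f\in C_c^\infty(\Om;\R^m)$.
\end{theorem}

So $\Phi_1$ and $\Phi_\infty$ are the only possible limits. By Lemma \ref{lem:examples}, the theorem has the following consequences.
\begin{itemize}
\item A rearrangement-invariant Banach function norm gives $\Phi_1$ if its fundamental function vanishes at $0+$, as for $\exp L$. Otherwise it gives $\Phi_\infty$.
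\item BMO gives $\Phi_\infty$. So does the seminorm $[\,\cdot\,]_\eps$ of \cite{BBM15,ABBF}, and by \eqref{eq:few} this is the weakest gauge that does.
\item Suppose we require $f_\eps-f=o(\omega(\eps))$ in $L^p_{\loc}$. The limit is $\Phi_1$ if $\eps^{1/p}/\omega(\eps)\to0$. It is $\Phi_\infty$ if $p>1$ and $\omega(\eps)$ is comparable to $\eps^{1/p}$ for small $\eps$. For every other rate there is no limit.
\end{itemize}
Some hypothesis such as Definition \ref{def:gauge} is needed, even for translation-invariant norms; see Remark \ref{rem:mixed}.

Finally, we describe the transition itself, which takes place when $\|f_\eps-f\|_{L^p}$ is exactly of order $\eps^{1/p}$. We denote the jump of $f$ by $[f]=f^+-f^-$.

\begin{theorem}\label{thm:penalty}
Let $1<p<\infty$. There is a concave increasing bijection $\Theta\colon(0,\infty)\to(\frac14,\frac12)$, depending only on $n$ and $p$, such that for all $\lambda>0$ and $f\in L^1_{\loc}(\Om;\R^m)$,
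\begin{equation}\label{eq:penalty}
\begin{split}
&\lim_{\eps\to0}\ \inf_{h\in L^p(\Om;\R^m)}\Big\{\kappa_\eps(f+h,\Om)+\frac\lambda\eps\int_\Om|h|^p\,dx\Big\}\\
&\qquad=\psi(Df)(\Om\setminus J_f)+\int_{J_f}\Theta\big(\lambda|[f]|^{p-1}\big)\,|[f]|\,d\Ha^{n-1}.
\end{split}
\end{equation}
The right-hand side is understood as $\infty$ if $f$ has infinite variation.
\end{theorem}

The right-hand side tends to $\Phi_1(f)$ as $\lambda\to0$ and to $\Phi_\infty(f)$ as $\lambda\to\infty$. We obtain $\Theta$ from a cell formula and do not compute it in closed form. Nor do we characterize all the individual $f$ at which the limit exists in case (III).

The upper bound for $\Phi_\infty$ in \cite{LN} rests on Lahti's uniform approximation of scalar BV functions by SBV functions \cite{L-appr}. We use a linear construction instead: we add to $f$ the convolution of a piece of $Df$ with a smooth kernel of width comparable to $\eps$. This correction can be estimated in every gauge.

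\section{Preliminaries}

We use the notation of Ambrosio--Fusco--Pallara \cite{AFP}. Vectors and matrices carry the Euclidean norm. The letter $C$ denotes constants depending only on $n$ and $m$, unless a further dependence is indicated. We fix a standard mollifier $\rho$ supported in the unit ball, and let $\rho_\delta(x):=\delta^{-n}\rho(x/\delta)$. We set $\osc(f,Q)=\infty$ if $f$ is not integrable on $Q$.

Let $f$ have finite variation in $\Om$, and write $\Dd f:=D^af+D^cf$. We need the following facts from \cite[Sections 3.7--3.9]{AFP}. The jump set $J_f$ is countably $\Ha^{n-1}$-rectifiable with normal $\nu_f$, and $D^jf=[f]\otimes\nu_f\,\Ha^{n-1}|_{J_f}$. The measure $Df$ vanishes on $\Ha^{n-1}$-null sets, and $\Dd f$ vanishes on Borel sets of $\sigma$-finite $\Ha^{n-1}$-measure.

For a compact set $G\subset\Om$, let
\[
\Delta_G(\eps):=\sup_{x\in\R^n}\eps^{1-n}|Df|(G\cap B(x,\eps)).
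\]

\begin{lemma}\label{lem:density}
Let $f$ have finite variation and let $\sigma>0$.
\begin{enumerate}[(a)]
\item There is a compact $G\subset\Om$ with $|Df|(\Om\setminus G)<\sigma$ and $\sup_{0<\eps<1}\Delta_G(\eps)<\infty$.
\item Let $0\le\alpha<1$, and suppose that $D^cf$ vanishes on Borel sets of finite $\Ha^{n-1+\alpha}$-measure, as it always does if $\alpha=0$. Then there is a compact $G\subset\Om\setminus J_f$ with $|\Dd f|(\Om\setminus G)<\sigma$ and $\Delta_G(\eps)=o(\eps^\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper density $\limsup_{r\to0}r^{-d}|Df|(B(x,r))$ is finite $\Ha^d$-a.e., and it is positive only on a set of $\sigma$-finite $\Ha^d$-measure \cite[Theorem 2.56]{AFP}. So for $d=n-1$ it is finite $|Df|$-a.e. For $d=n-1+\alpha<n$ it is zero $|\Dd f|$-a.e., under the assumption of (b). By inner regularity and Egorov's theorem, the bound or the convergence is uniform on a compact set $G$ of almost full measure. Finally, if $B(x,\eps)$ meets $G$, it lies in $B(y,2\eps)$ for some $y\in G$.
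\end{proof}

The functional $\kappa_\eps(g,U)$ is convex and homogeneous in $g$. It is increasing in the open set $U$ and superadditive on disjoint sets. We use two known facts about cubes. The first is the sharp Poincar\'e inequality $\eps^{n-1}\osc(g,Q)\le\frac12|Dg|(Q)$ for scalar $g$ and $\eps$-cubes $Q$; see \cite[(2.2)]{ABBF} and \cite[Section 1]{ARBDN2}. The second is that $\max_{|e|=1}\int_{Q_1}|y\cdot e|\,dy=\frac14$; see \cite{FMS16}. It gives $\psi(A)=|A|/4$ when $A$ has rank one, and so
\[
\Phi_\infty(f)=\psi(Df)(\Om\setminus J_f)+\tfrac12|D^jf|(\Om).
\]

\begin{lemma}
For every open set $U$ and every $g$ for which the right-hand side is defined,
\begin{align}
\kappa_\eps(g,U)&\le2\eps^{-1}\|g\|_{L^1(U)},\label{eq:L1}\\
\kappa_\eps(g,U)&\le\tfrac12|D^jg|(U)+C|\Dd g|(U),\label{eq:poincare}\\
\kappa_\eps(g,U)&\le\int_U\psi(\nabla g)\,dx+C\eps|D\nabla g|(U)\qquad(g\in W^{1,1}_{\loc}).\label{eq:smooth}
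\end{align}
If $U$ contains the $M\eps$-neighborhood of the open set $V$, then
\begin{equation}\label{eq:mollified}
\kappa_\eps(\rho_{M\eps}*g,V)\le\psi(Dg)(U)+CM^{-1}|Dg|(U).
\end{equation}
\end{lemma}
\begin{proof}
Estimate \eqref{eq:L1} is immediate. For \eqref{eq:poincare}, write $|v|=c_m\fint_{\mathbb S^{m-1}}|v\cdot e|\,de$, apply the sharp Poincar\'e inequality to $g\cdot e$, and average over $e$.

For \eqref{eq:smooth}, let $Q$ be an $\eps$-cube and $A:=\fint_Q\nabla g$. By Jensen's inequality, $\eps^{n-1}\osc(Ax,Q)\le\eps^n\psi(A)\le\int_Q\psi(\nabla g)$. Two applications of the Poincar\'e inequality give $\eps^{n-1}\osc(g-Ax,Q)\le C\eps|D\nabla g|(Q)$.

Finally, \eqref{eq:mollified} follows from \eqref{eq:smooth}, the convexity of $\psi$, and $\|\nabla\rho_\delta\|_{L^1}\le C/\delta$.
\end{proof}

Since $t/\varphi_\eps(t)$ is nondecreasing, (G1) shows that every family $\mathcal F$ of at most $L\eps^{1-n}$ disjoint $\eps$-cubes satisfies
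\begin{equation}\label{eq:few}
\eps^{n-1}\sum_{Q\in\mathcal F}\osc(h,Q)\le C_0\frac{L}{\varphi_\eps(L\eps)}N_\eps(h).
\end{equation}
Let $[h]_\eps$ be the supremum of the left-hand side over such families with $L=1$.

\begin{lemma}\label{lem:examples}
The following are gauges.
\begin{enumerate}[(a)]
\item Rearrangement-invariant Banach function norms $N_\eps$ on $\R^n$, depending on $\eps$ in any way. The profile is the fundamental function: $\varphi_\eps(|E|)=N_\eps(\mathbbm 1_E)$.
\item The norm of $W^{s,p}$ for $0\le s\le1$, and the norm of any space $X$ with $B^s_{p,1}\hookrightarrow X\hookrightarrow B^s_{p,\infty}$ for $0<s<1$. The profile is $\eps^{-s}t^{1/p}$.
\item The $\BMO$ seminorm, with profile $1$, and $[\,\cdot\,]_\eps$, with profile $\min\{1,t/\eps\}$.
\end{enumerate}
If $N_\eps$ is a gauge and $\omega(\eps)>0$, then $N_\eps/\omega(\eps)$ is a gauge with profile $\varphi_\eps/\omega(\eps)$.
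\end{lemma}
\begin{proof}
(a) We use \cite[Chapter 2, Sections 4--5]{BS}. The fundamental function has the required monotonicity. H\"older's inequality $\fint_E|h|\le N_\eps(h)/\varphi_\eps(|E|)$ gives (G1). If $|h|\le1$ and $\int|h|\le t=|E|$, then $h^{**}\le\mathbbm 1_E^{**}$. Hence $N_\eps(h)\le N_\eps(\mathbbm 1_E)$, which gives (G2).

(b) Here constants may depend on the norm. Each of these norms satisfies
\[
\sup_{z\ne0}|z|^{-s}\|h(\cdot+z)-h\|_{L^p}\le CN_\eps(h)\le C'\|h\|_{L^p}^{1-s}\|h\|_{W^{1,p}}^s.
\]
The second inequality gives (G2). The first gives (G1) directly if $p=\infty$. If $p<\infty$, then
\[
\eps^n\sum_{Q\in\mathcal F}\osc(h,Q)^p\le\eps^{-n}\int_{|z|\le\sqrt n\eps}\|h(\cdot+z)-h\|_{L^p}^p\,dz\le C\eps^{sp}N_\eps(h)^p,
\]
and (G1) follows from H\"older's inequality.

(c) The claim for BMO is clear. A family of total measure $t$ splits into at most $1+2t/\eps$ families admissible for $[h]_\eps$, which gives (G1). The bound $[h]_\eps\le\min\{2\|h\|_{L^\infty},C\|\nabla h\|_{L^1}\}$ gives (G2).

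The last assertion is immediate.
\end{proof}

\section{Lower bounds}

The results of this section hold as $\eps\to0$ along any sequence. The first one is proved by the mollification argument of \cite{LN}, which builds on \cite{FMS18}.

\begin{proposition}\label{prop:lower1}
If $f_\eps\to f$ in $L^1_{\loc}(\Om;\R^m)$, then $\liminf\kappa_\eps(f_\eps,\Om)\ge\Phi_1(f)$.
\end{proposition}
\begin{proof}
Let $V\Subset\Om$ be open, let $g$ be smooth near $\overline V$, and let $\sigma>0$. Cover $V$, up to measure $\sigma$, by finitely many disjoint balls $B_i\subset V$ on which $|\nabla g-A_i|\le\sigma$ for constant matrices $A_i$. In $B_i$, use a grid of $\eps$-cubes whose orientation attains the maximum in $\psi(A_i)$. Each such cube satisfies $\eps^{n-1}\osc(g,Q)\ge(\psi(A_i)-C\sigma)|Q|$. Letting $\eps\to0$ and then $\sigma\to0$ gives $\liminf\kappa_\eps(g,V)\ge\int_V\psi(\nabla g)$.

Now take $g=\rho_\delta*f$ with $\delta<\dist(V,\R^n\setminus\Om)$. By convexity and translation invariance, $\kappa_\eps(\rho_\delta*f_\eps,V)\le\kappa_\eps(f_\eps,\Om)$. By \eqref{eq:poincare},
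\[
\kappa_\eps(\rho_\delta*(f-f_\eps),V)\le C\|\nabla\rho_\delta*(f-f_\eps)\|_{L^1(V)}\to0.
\]
Thus $\int_V\psi(\nabla\rho_\delta*f)\le\liminf\kappa_\eps(f_\eps,\Om)$. Since $\psi$ is a norm, the $\psi$-variation is lower semicontinuous. We conclude by letting $\delta\to0$ and $V\nearrow\Om$.
\end{proof}

Next we place cubes along the jump set, after cutting it into almost flat pieces as in \cite{FMS16,LN}. Let $H:=\mathbbm 1_{\{y_n>0\}}$.

\begin{lemma}\label{lem:cubes}
Let $f$ have finite variation, let $J\subset J_f$ be Borel, and let $0<\sigma<1/(2\sqrt n)$. There is a compact $K\subset J$ with $\Ha^{n-1}(K)<\infty$ and $|Df|(J\setminus K)<\sigma$ which has the following property. For all small $r>0$ there are finitely many similarities $T_j$ and vectors $a_j,b_j\in\R^m$ such that the sets $P_j:=T_j(Q_1)$ are disjoint $r$-cubes in the $Cr$-neighborhood of $K$, and:
\begin{enumerate}[(a)]
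\item $\int_{Q_1}|f\circ T_j-b_j-a_jH|\,dy\le C\sigma|a_j|$;
\item for continuous $\theta\colon[0,\infty)\to[0,\infty)$, the sum $r^{n-1}\sum_j\theta(|a_j|)$ converges as $r\to0$ to a number in $[(1-\sigma)I,I]$, where $I:=\int_K\theta(|[f]|)\,d\Ha^{n-1}$;
\item for $0<\tau\le\frac12$ and $S_j:=T_j(\overline{Q_{1-\tau}})$, we have
$\limsup_{r\to0}|Df|(K\setminus\bigcup_jS_j)\le C\tau|Df|(\Om)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n=1$, take $K$ finite and center the intervals at its points. Let $n\ge2$. By rectifiability and the theorems of Lusin and Egorov, we can take $K$ to be a finite union of disjoint compact pieces with the following properties.
\begin{itemize}
\item In suitable orthonormal coordinates, each piece is the graph over a compact set $K'$ of a $\sigma$-Lipschitz function $\gamma\colon\R^{n-1}\to\R$.
\item On the piece, $|\nu_f-e_n|\le\sigma$, and $|[f]|$ is continuous, hence bounded away from zero.
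\item The averages of $|f-f^\pm(x)|$ over the half-balls $B^\pm_{\nu_f(x)}(x,r)$ tend to zero uniformly for $x$ in the piece.
\end{itemize}
The pieces have positive distance from each other, so it suffices to treat one of them.

Tile $\R^{n-1}$ by closed cubes of side $r$, which we call cells, and keep those that meet $K'$. Let $z_j$ be their centers, and let $T_j(y):=(z_j,\gamma(z_j))+ry$. The cubes $P_j$ are disjoint because their projections are. Choose $x_j\in K$ above the $j$th cell, and set $a_j:=[f](x_j)$ and $b_j:=f^-(x_j)$.

Inside $P_j$, the half-space $\{(x-x_j)\cdot\nu_f(x_j)>0\}$ differs from the upper half of $P_j$ by a set of measure at most $C\sigma r^n$. Together with the uniform convergence of the averages, this proves (a).

The union of the cells contains $K'$ and shrinks to the compact set $K'$ as $r\to0$. By uniform continuity, the sum in (b) tends to $\int_{K'}\theta(|[f]|(z,\gamma(z)))\,dz$. The area formula now gives (b).

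Above the $j$th cell the height of the graph differs from $\gamma(z_j)$ by at most $r/4$. So $S_j$ contains the part of $K$ above the concentric cell of side $(1-\tau)r$. The rest of the cell has measure at most $n\tau r^{n-1}$, and above it $|[f]|\le2|a_j|$ on $K$ if $r$ is small. Thus $|Df|(K\setminus\bigcup S_j)\le C\tau r^{n-1}\sum|a_j|$, and (c) follows from (b).
\end{proof}

\begin{proposition}\label{prop:lower2}
Let $N$ be a gauge with $\liminf\varphi_\eps(\eps)>0$. If $f_\eps\toN f$, then $\liminf\kappa_\eps(f_\eps,\Om)\ge\Phi_\infty(f)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:lower1} we may assume that $f$ has finite variation. Apply Lemma \ref{lem:cubes} with $J=J_f$, a small $\sigma$, and $r=\eps$. By (a), $\osc(f,P_j)\ge(\frac12-C\sigma)|a_j|$. By (b) with $\theta=1$, there are at most $L\eps^{1-n}$ cubes, for some fixed $L\ge1$. Take $\zeta\in C_c^\infty(\Om)$ equal to $1$ near $K$. Then \eqref{eq:few} yields
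\[
\eps^{n-1}\sum_j\osc(f_\eps-f,P_j)\le\frac{C_0L}{\varphi_\eps(\eps)}N_\eps(\zeta(f_\eps-f))\to0.
\]
An open set $V\Subset\Om\setminus K$ is disjoint from all $P_j$ when $\eps$ is small. Using (b) and Proposition \ref{prop:lower1} in $V$, we obtain
\[
\liminf\kappa_\eps(f_\eps,\Om)\ge(\tfrac12-C\sigma)(1-\sigma)|Df|(K)+\psi(Df)(V).
\]
Let $V\nearrow\Om\setminus K$ and then $\sigma\to0$.
\end{proof}

\section{Upper bounds}

The next proposition lowers the cost of a prescribed compact part of $Df$ to $\psi(Df)$, and leaves the cost of the rest unchanged.

\begin{proposition}\label{prop:corrector}
Let $f$ have finite variation, let $G\subset\Om$ be compact, and let $M>1$. For small $\eps$ there is $h_\eps\in C_c^\infty(\Om;\R^m)$, supported within distance $M\eps$ of $G$, such that
\begin{equation}\label{eq:size}
|h_\eps|+\eps|\nabla h_\eps|\le C_M\Delta_G(\eps),\qquad
\int(|h_\eps|+\eps|\nabla h_\eps|)\,dx\le C_M\eps|Df|(\Om).
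\end{equation}
Moreover, as $\eps\to0$, uniformly over open sets $V\subset\Om$,
\begin{equation}\label{eq:energy}
\kappa_\eps(f+h_\eps,V)\le\psi(Df)(G)+\kappa_\eps(f,V\setminus G)+CM^{-1}|Df|(\Om)+o(1).
\end{equation}
\end{proposition}
\begin{proof}
We have the standard identity $\partial_t\rho_t=-t^{-1}\dive(y\rho_t(y))$. Hence the smooth vector field
\[
k(y):=-\int_{1/M}^My\rho_t(y)\,\frac{dt}t
\]
is supported in $\overline{B(0,M)}$ and satisfies $\dive k=\rho_M-\rho_{1/M}$. For a Borel set $E\subset\Om$, put
\[
h^E_\eps(x):=\eps^{1-n}\sum_{i=1}^n\int_Ek_i\Big(\frac{x-y}\eps\Big)\,dD_if(y),
\]
and let $h_\eps:=h_\eps^G$. A ball of radius $M\eps$ is covered by $CM^n$ balls of radius $\eps$, which gives the first bound in \eqref{eq:size}. Fubini's theorem gives the second, and also $\|h^E_\eps\|_{L^1}\le C_M\eps|Df|(E)$.

Take open sets with $G\subset U_0\Subset U\subset\Om$. For small $\eps$, integration by parts shows that $h_\eps^U=\rho_{M\eps}*f-\rho_{\eps/M}*f$ in $U_0$. Therefore
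\[
f+h_\eps=\rho_{M\eps}*f+(f-\rho_{\eps/M}*f)-h_\eps^{U\setminus G}\qquad\text{in }U_0.
\]
The middle term has $L^1(U_0)$-norm at most $\eps M^{-1}|Df|(U)$. We estimate the first term by \eqref{eq:mollified} and the other two by \eqref{eq:L1}, and get
\[
\kappa_\eps(f+h_\eps,U_0)\le\psi(Df)(U)+CM^{-1}|Df|(\Om)+C_M|Df|(U\setminus G).
\]
For small $\eps$, every $\eps$-cube either lies in $U_0$ or avoids $G\cup\spt h_\eps$. So for all $V$,
\[
\kappa_\eps(f+h_\eps,V)\le\kappa_\eps(f+h_\eps,U_0)+\kappa_\eps(f,V\setminus G).
\]
Since $h_\eps$ does not depend on $U$, we may shrink $U$ to $G$. This proves \eqref{eq:energy}.
\end{proof}

\begin{proposition}\label{prop:recovery}
Let $N$ be a gauge, let $f$ have finite variation, and let $\eps\to0$, possibly along a sequence. Call a compact set $G\subset\Om$ \emph{good} if there are positive numbers $c_\eps\ge\Delta_G(\eps)$ with $c_\eps\varphi_\eps(\eps/c_\eps)\to0$. Consider the following cases.
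\begin{enumerate}[(a)]
\item There are good sets $G_i$ with $|Df|(\Om\setminus G_i)\to0$. Then let $\Phi:=\Phi_1$.
\item There are good sets $G_i\subset\Om\setminus J_f$ with $|\Dd f|(\Om\setminus G_i)\to0$. Then let $\Phi:=\Phi_\infty$.
\end{enumerate}
In either case there are $f_\eps\toN f$ with $f_\eps-f\in C_c^\infty(\Om;\R^m)$ and $\limsup\kappa_\eps(f_\eps,\Om)\le\Phi(f)$.
\end{proposition}
\begin{proof}
Let $h^i_\eps$ be given by Proposition \ref{prop:corrector} for $G=G_i$ and $M=i\ge2$. By \eqref{eq:energy} with $V=\Om$ and \eqref{eq:poincare},
\[
\limsup_{\eps\to0}\kappa_\eps(f+h^i_\eps,\Om)\le\Phi(f)+\sigma_i,\qquad\text{where }\sigma_i\to0.
\]
Let $c^i_\eps$ be the numbers associated with $G_i$. By \eqref{eq:size}, (G2) and homogeneity, for all $\zeta\in C_c^\infty(\Om)$ we have
\[
N_\eps(\zeta h^i_\eps)\le C_{i,f}\,C_0\|\zeta\|_{C^1}\,c^i_\eps\varphi_\eps(\eps/c^i_\eps),\qquad \|h^i_\eps\|_{L^1}\le C_{i,f}\,\eps.
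\]
Choose $i=i(\eps)\to\infty$ so slowly that $h^i_\eps$ is defined, $C_{i,f}(c^i_\eps\varphi_\eps(\eps/c^i_\eps)+\eps)\le1/i$, and $\kappa_\eps(f+h^i_\eps,\Om)\le\Phi(f)+\sigma_i+1/i$. Then $f_\eps:=f+h_\eps^{i(\eps)}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(I) and (II)]
The lower bounds are Propositions \ref{prop:lower1} and \ref{prop:lower2}. For the upper bounds we may assume that $f$ has finite variation, and we apply Proposition \ref{prop:recovery}.

In case (I), the sets of Lemma \ref{lem:density}(a) are good. Indeed, we can take $c_\eps$ to be a constant $c\ge1$, and then $c\varphi_\eps(\eps/c)\le c\varphi_\eps(\eps)\to0$.

In case (II), take the sets of Lemma \ref{lem:density}(b) with $\alpha=0$, and let $c_\eps:=\Delta_G(\eps)+\eps\to0$. As soon as $c_\eps\le1/L$, we have $c_\eps\varphi_\eps(\eps/c_\eps)\le\varphi_\eps(L\eps)/L$, because $\varphi_\eps(t)/t$ is nonincreasing. Since $\beta=0$, these sets are good.
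\end{proof}

\section{Counterexamples}

We use a function that looks piecewise affine at some scales and like a staircase at others. Such functions were used against the pointwise limit in \cite[Example 6.3]{DPFP} and \cite{ARBDN2}. Here the steps must also survive every admissible perturbation.

Fix an integer $k_0\ge1$, and set $q_k:=k+k_0$, $L_1:=1$, and $L_{k+1}:=q_kL_k$. Take positive numbers $\ell_k$ with
\begin{equation}\label{eq:lengths}
\ell_1=1,\qquad\ell_{k+1}\le\frac{\ell_k}{4q_k},
\end{equation}
and let $\eps_k:=4\ell_k$. Let $E_1$ be a closed interval of length $1$. Suppose that $E_k$ consists of $L_k$ intervals of length $\ell_k$. Divide each of them into $q_k$ equal \emph{slots}, and let $E_{k+1}$ be the union of the closed intervals of length $\ell_{k+1}$ concentric with the slots. By \eqref{eq:lengths}, $L_k\eps_k\to0$.

Let $\mu$ be the probability measure on $\bigcap E_k$ that gives mass $1/L_k$ to each interval of $E_k$. It is singular and has no atoms. Let $u$ be its distribution function, and let $\bar\mu:=\mu\otimes\Le^{n-1}$. Fix a unit vector $e\in\R^m$ and a nonnegative, nonzero $\zeta\in C_c^\infty(\Om)$. After translating $E_1$, we may assume that $\int\zeta\,d\bar\mu>0$. Define
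\[
f(x):=\zeta(x)u(x_1)e.
\]
This function is continuous and compactly supported, with $|D^af|=u|\nabla\zeta|\Le^n$, $|D^cf|=\zeta\bar\mu$, and $\Phi_1(f)=\frac14|Df|(\Om)$.

\begin{proposition}\label{prop:cantor}
We have $\liminf_{\eps\to0}\kappa_\eps(f,\Om)\le\Phi_1(f)$. On the other hand, suppose that $N$ is a gauge with
\begin{equation}\label{eq:rigid}
\inf_{k\ge2}\varphi_{\eps_k}(L_k\eps_k)/L_k>0.
\end{equation}
Then every family $f_\eps\toN f$ satisfies $\limsup_{\eps\to0}\kappa_\eps(f_\eps,\Om)\ge\Phi_1(f)+\frac18|D^cf|(\Om)$. In particular, the $\Gamma_N$-limit does not exist at $f$.
\end{proposition}
\begin{proof}
Let $u_k$ be the distribution function of normalized Lebesgue measure on $E_k$, and let $g_k(x):=\zeta(x)u_k(x_1)e$. The functions $u$ and $u_k$ agree outside $E_k$ and at the endpoints of its slots. Hence $\|u-u_k\|_{L^1}\le L_k\ell_k/L_{k+1}=\ell_k/q_k$. Also $|Du_k'|(\R)=2/\ell_k$. With $\delta_k:=\ell_k/\sqrt{q_k}$, estimates \eqref{eq:smooth} and \eqref{eq:L1} give
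\[
\kappa_{\delta_k}(f,\Om)\le\frac14\int|\nabla g_k|\,dx+C_\zeta\Big(\frac{\delta_k}{\ell_k}+\frac{\ell_k}{q_k\delta_k}\Big).
\]
The last term tends to zero, and $\int|\nabla g_k|\le\int u_k|\nabla\zeta|+\int\zeta u_k'\to|Df|(\Om)$. This proves the first claim.

Now let $\eps=\eps_k$. The open intervals $I$ of length $\eps$ concentric with the intervals of $E_k$ are disjoint by \eqref{eq:lengths}. On each $I$, the function $u$ increases by $1/L_k$, and it is constant outside the middle quarter. Testing against the function that equals $-1$ and $1$ on the two halves of $I$ gives $\osc(u,I)\ge3/(8L_k)$.

Let $\mathcal F_k$ consist of those cubes $I\times Q'$ that meet $\spt\zeta$, where $Q'$ runs over a grid of $\eps$-cubes in $\R^{n-1}$. There are at most $AL_k\eps^{1-n}$ of them, for a fixed $A\ge1$. For large $k$ they lie in a fixed compact subset of $\Om$. If $x_Q$ is the center of $Q\in\mathcal F_k$, then
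\[
\eps^{n-1}\osc(f,Q)\ge\tfrac38\zeta(x_Q)\bar\mu(Q)-C_\zeta\eps^n.
\]
Since $L_k\eps_k\to0$, it follows that $\liminf_k\eps^{n-1}\sum_{Q\in\mathcal F_k}\osc(f,Q)\ge\frac38|D^cf|(\Om)$. By \eqref{eq:few} with $L=AL_k$ and \eqref{eq:rigid}, the same holds with $f_\eps$ in place of $f$.

Every open set $V\Subset\Om\setminus\spt\bar\mu$ avoids these cubes for large $k$. Applying Proposition \ref{prop:lower1} in $V$ and exhausting $\Om\setminus\spt\bar\mu$, we get
\[
\liminf_k\kappa_{\eps_k}(f_{\eps_k},\Om)\ge\tfrac38|D^cf|(\Om)+\tfrac14|D^af|(\Om).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(III)]
Suppose first that $\liminf\varphi_\eps(\eps)=0$. As (I) fails, $\limsup\varphi_\eps(\eps)>0$. Let $f=\mathbbm 1_Be$ for a ball $B\Subset\Om$, so that $\Phi_1(f)<\Phi_\infty(f)$. Along a sequence with $\varphi_\eps(\eps)\to0$, the proof of (I) gives a recovery sequence for $\Phi_1(f)$. Setting $f_\eps=f$ for the other values of $\eps$, we get $f_\eps\toN f$ with $\liminf\kappa_\eps(f_\eps,\Om)\le\Phi_1(f)$. But by Proposition \ref{prop:lower2}, applied along another sequence, every family $f_\eps\toN f$ has $\limsup\kappa_\eps(f_\eps,\Om)\ge\Phi_\infty(f)$. So the limit does not exist at $f$.

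In the remaining case $\beta>0$. By monotonicity, $\limsup_{\eps\to0}\varphi_\eps(L\eps)/L\ge\beta$ for every $L$. The numbers $L_k$ do not depend on the lengths, so we can choose $\ell_2,\ell_3,\dots$ successively to satisfy \eqref{eq:lengths} and \eqref{eq:rigid}. Proposition \ref{prop:cantor} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
For $s\le1$, Lemma \ref{lem:examples} gives $\varphi_\eps(L\eps)/L=\eps^{1/p-s}L^{1/p-1}$. So (i) and (ii) follow from Theorem \ref{thm:main}. In case (iii) with $s\le1$ we have $\beta>0$, and Proposition \ref{prop:cantor} applies as above. For $s>1$, convergence in $W^{s,p}_{\loc}$ implies convergence in $W^{1,1}_{\loc}$. The example for $W^{1,1}$ then still works, since the first claim of Proposition \ref{prop:cantor} concerns the constant family.

For (iv), let $\alpha:=d-n+1\in(0,1)$. The lower bound is Proposition \ref{prop:lower2}. The sets of Lemma \ref{lem:density}(b) are good, because $c_\eps:=\Delta_G(\eps)+\eps$ satisfies
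\[
c_\eps\varphi_\eps(\eps/c_\eps)=(c_\eps/\eps^\alpha)^{1-1/p}\to0.
\]
Proposition \ref{prop:recovery} gives the upper bound.

For the sharpness, take $\ell_k:=L_k^{-1/\alpha}$. Then \eqref{eq:lengths} holds if $k_0$ is large, and the quotient in \eqref{eq:rigid} equals $4^{1/p-s}$. So the limit does not exist at $f$. An interval $I$ with $\ell_{k+1}\le|I|\le\ell_k$ meets the interiors of at most $|I|q_k/\ell_k+2$ slots of $E_k$. Hence
\[
\mu(I)\le|I|\ell_k^{\alpha-1}+2\ell_{k+1}^\alpha\le3|I|^\alpha.
\]
Thus $|Df|(B(x,r))\le C_\zeta r^d$ for $r\le1$, and $Df$ vanishes on $\Ha^d$-null sets.
\end{proof}

\begin{remark}\label{rem:mixed}
Norms that distinguish between directions can produce other values. Let $\Om=\R^2$, $m=1$, $f=\mathbbm 1_{(0,1)^2}$, and $N_\eps(h):=\int_\R\|h(\cdot,x_2)\|_{L^\infty}\,dx_2$. Then $\Phi_1(f)=1$ and $\Phi_\infty(f)=2$, but the $\Gamma_N$-limit at $f$ is $3/2$.

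Indeed, a vertical column of disjoint axis-parallel $\eps$-squares satisfies $\eps\sum\osc(h,Q)\le2N_\eps(h)$. So each vertical side contributes at least $\frac12$, and each horizontal side contributes at least $\frac14$ by Proposition \ref{prop:lower1}. Conversely, apply Proposition \ref{prop:corrector} with $G$ the union of the horizontal sides. Then $N_\eps(h_\eps)\le C_M\eps$ and $\limsup\kappa_\eps(f+h_\eps,\Om)\le\frac32+C/M$, and a diagonal argument finishes the proof.
\end{remark}

\section{Penalized limits}

In this section we prove Theorem \ref{thm:penalty}. Fix $1<p<\infty$ and $\lambda>0$, and let $\mathcal E_\eps(f,U)$ denote the infimum in \eqref{eq:penalty} with $U$ in place of $\Om$. It is increasing and superadditive in $U$, and it is at most $\kappa_\eps(f,U)$. By \eqref{eq:L1},
\begin{equation}\label{eq:Elip}
|\mathcal E_\eps(f,U)-\mathcal E_\eps(g,U)|\le2\eps^{-1}\|f-g\|_{L^1(U)}\qquad\text{for }f,g\in L^1(U;\R^m).
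\end{equation}

For $R\ge1$ and $t>0$, define
\[
\Theta_R(t):=R^{1-n}\inf_{h\in L^p(Q_R;\R)}\Big\{\kappa_1(H+h,Q_R)+t\int_{Q_R}|h|^p\,dy\Big\}.
\]
This function is concave and nondecreasing in $t$, and at most $\frac12$. The cube $Q_{R'}$ contains $\lfloor R'/R\rfloor^{n-1}$ disjoint translates of $Q_R$ centered on $\{y_n=0\}$. By superadditivity, $\liminf_{R'\to\infty}\Theta_{R'}\ge\Theta_R$. So we can define
\[
\Theta:=\lim_{R\to\infty}\Theta_R=\sup_{R\ge1}\Theta_R.
\]

Let $\theta_R(t):=t\,\Theta_R(\lambda t^{p-1})$ and $\theta_R(0):=0$; this function is continuous. For $a\in\R^m$, projecting competitors orthogonally onto $\R a$ shows that $\mathcal E_1(aH,Q_R)=R^{n-1}\theta_R(|a|)$.

Suppose that $f$ has finite variation, and apply Lemma \ref{lem:cubes} with $r=R\eps$. By scaling, \eqref{eq:Elip} and part (a) of that lemma,
\[
|\mathcal E_\eps(f,P_j)-r^{n-1}\theta_R(|a_j|)|\le C\sigma R\,r^{n-1}|a_j|.
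\]
Part (b) then gives
\begin{equation}\label{eq:cells}
\limsup_{\eps\to0}\Big|\sum_j\mathcal E_\eps(f,P_j)-\int_K\theta_R(|[f]|)\,d\Ha^{n-1}\Big|\le C\sigma R|Df|(\Om).
\end{equation}

\begin{proof}[Proof of the lower bound in \eqref{eq:penalty}]
If $\mathcal E_\eps(f,V)$ stays bounded along a sequence, then almost minimizers $h$ tend to zero in $L^p(V)$. So Proposition \ref{prop:lower1} gives $\liminf\mathcal E_\eps(f,V)\ge\psi(Df)(V)$ for every open $V\subset\Om$, the right-hand side being $\infty$ if $f$ has infinite variation in $V$. In particular, we may assume that $f$ has finite variation. Take $J=J_f$ and $V\Subset\Om\setminus K$. Superadditivity and \eqref{eq:cells} give
\[
\liminf_{\eps\to0}\mathcal E_\eps(f,\Om)\ge\psi(Df)(V)+\int_K\theta_R(|[f]|)\,d\Ha^{n-1}-C\sigma R|Df|(\Om).
\]
Let $V\nearrow\Om\setminus K$, then $\sigma\to0$, and then $R\to\infty$, using dominated convergence.
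\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:penalty}]
We may assume that $f$ has finite variation. In this proof $C$ may also depend on $|Df|(\Om)$, $\lambda$ and $p$. Fix $0<\tau<\frac12$. Choose a Borel set $J\subset J_f$ with $\Ha^{n-1}(J)<\infty$ and $|Df|(J_f\setminus J)<\tau$. Lemma \ref{lem:density}(b) gives a compact $G\subset\Om\setminus J_f$ with $|\Dd f|(\Om\setminus G)<\tau$ and $\Delta_G(\eps)\to0$. Let $h_\eps$ be given by Proposition \ref{prop:corrector} with $M=1/\tau$. By \eqref{eq:size},
\begin{equation}\label{eq:free}
\eps^{-1}\int|h_\eps|^p\,dx\le C_\tau\Delta_G(\eps)^{p-1}\to0.
\end{equation}

Next fix $R\ge8\sqrt n/\tau$ and a small $\sigma<\tau$. Take $K$, $P_j$ and $S_j$ from Lemma \ref{lem:cubes} with $r=R\eps$, and let $S:=\bigcup S_j$. Since $K\cap G=\emptyset$, the function $g:=f+h_\eps$ equals $f$ on every $P_j$ when $\eps$ is small.

Let $w_j$ attain the infimum $\mathcal E_\eps(f,P_j)$ up to an error $\eps^n$. These errors sum to $o(1)$. Since $\sum_j\mathcal E_\eps(f,P_j)\le\kappa_\eps(f,\Om)\le C$, we have $\sum_j\int_{P_j}|w_j|^p\le C\eps$ for small $\eps$. Also $\sum_j|P_j|\le Ar$ for small $\eps$, where $A:=\Ha^{n-1}(J)+1$. By H\"older's inequality,
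\begin{equation}\label{eq:commutator}
\frac1r\sum_j\int_{P_j}|w_j|\,dx\le CA^{1-1/p}R^{-1/p}.
\end{equation}

Take $8/(\tau r)$-Lipschitz functions $0\le\chi_j\le1$ with $\chi_j=1$ where $\dist(\cdot,S_j)\le\tau r/8$, and $\chi_j=0$ where $\dist(\cdot,S_j)\ge\tau r/4$. Put $w:=\sum_j\chi_jw_j$. An $\eps$-cube $Q$ has diameter at most $\tau r/8$. So if $Q$ meets $\{\chi_j>0\}$, it lies in $P_j$. In that case, with $c$ the value of $\chi_j$ at the center of $Q$,
\[
g+w=c(f+w_j)+(1-c)g+(\chi_j-c)w_j\qquad\text{in }Q.
\]
Here $|\chi_j-c|\le C\eps/(\tau r)$ in $Q$, and $c=1$ if $Q$ meets $S_j$. All other $\eps$-cubes avoid $S$, and $w=0$ on them. Summing over a family of disjoint cubes gives
\[
\kappa_\eps(g+w,\Om)\le\sum_j\kappa_\eps(f+w_j,P_j)+\kappa_\eps(g,\Om\setminus S)+\frac C{\tau r}\sum_j\int_{P_j}|w_j|\,dx.
\]
By Lemma \ref{lem:cubes}(c) and the choice of $J$, $K$ and $G$, we have $\limsup_{\eps\to0}|Df|(\Om\setminus(S\cup G))\le C\tau$. Hence \eqref{eq:energy} and \eqref{eq:poincare} give $\limsup_{\eps\to0}\kappa_\eps(g,\Om\setminus S)\le\psi(Df)(G)+C\tau$.

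We now use $h_\eps+w$ as a competitor. The two summands have disjoint supports, and $|w|\le|w_j|$ in $P_j$. By \eqref{eq:cells}, \eqref{eq:free}, \eqref{eq:commutator} and $\Theta_R\le\Theta$,
\begin{align*}
\limsup_{\eps\to0}\mathcal E_\eps(f,\Om)&\le\psi(Df)(\Om\setminus J_f)+\int_{J_f}\Theta(\lambda|[f]|^{p-1})|[f]|\,d\Ha^{n-1}\\
&\qquad+C\big(\sigma R+\tau^{-1}A^{1-1/p}R^{-1/p}+\tau\big).
\end{align*}
Let $\sigma\to0$, then $R\to\infty$, and finally $\tau\to0$.
\end{proof}

\begin{proof}[Proof of the properties of $\Theta$]
As a limit of the $\Theta_R$, the function $\Theta$ is concave and nondecreasing. Apply \eqref{eq:penalty} to the characteristic function of a ball. Since $\liminf\mathcal E_\eps(f,\Om)\ge\Phi_1(f)$, we get $\Theta\ge\frac14$.

Next use the competitor $h=\eta(\rho_M*H-H)$, where $0\le\eta\le1$ and $M\ge1$. The function $\rho_M*H$ depends only on $y_n$ and is monotone. By convexity, \eqref{eq:poincare} and \eqref{eq:smooth},
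\[
\Theta(t)\le\tfrac12(1-\eta)+\eta\big(\tfrac14+CM^{-1}\big)+2tM\eta^p.
\]
Taking $\eta=1$ and $M=t^{-1/2}$ shows that $\Theta(0+)=\frac14$. Taking $M$ large and then $\eta$ small shows that $\Theta(t)<\frac12$ for every $t$, because $p>1$.

Finally, $\osc(H+h,Q_1)\ge\frac12-2\|h\|_{L^p(Q_1)}$, and so
\[
\Theta(t)\ge\Theta_1(t)\ge\inf_{\eta\ge0}\big(\tfrac12-2\eta+t\eta^p\big)\to\tfrac12\qquad\text{as }t\to\infty.
\]
A concave nondecreasing function that does not attain its supremum is strictly increasing. Thus $\Theta$ is a bijection from $(0,\infty)$ onto $(\frac14,\frac12)$.
\end{proof}

\end{document}
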